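\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{fact}{Fact}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{corollaryC}{Corollary~C}
\newtheorem*{theoremD}{Theorem~D}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\adeg}{\operatorname{\widehat{deg}}}
\DeclareMathOperator{\Hz}{H^0}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

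\title{A Bertini-type theorem for arbitrary arithmetic linear series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an arithmetic Bertini theorem for every normed graded linear series, and bound the proportion of small sections with singular generic fiber by an exponential whose rate is exact for ample Hermitian line bundles. For series with base points, the counting statement excludes a set of radii of Hausdorff dimension zero. An example on projective space shows that some radii must be excluded.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Induction on dimension in Arakelov geometry calls for sections that are small and have a generically smooth divisor. Moriwaki \cite{Mor95} constructed them for arithmetically ample Hermitian line bundles, and Ikoma \cite{Ikoma} extended the result to linear series.

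Let $X$ be a projective arithmetic variety and $A$ a line bundle on $X$. A \emph{normed graded linear series} is a graded subring $R_\bullet\subseteq\bigoplus_{m\geq0}\Hz(X,mA)$ with norms on the spaces $R_m\otimes\RR$ such that $\|st\|\leq\|s\|\,\|t\|$. Put
\[
 S_m(r):=\{s\in R_m\mid\|s\|<r\},\qquad \mu_{m,r}(E):=\frac{\#(E\cap S_m(r))}{\#S_m(r)}.
\]
The elements of $S_m(1)$ are called \emph{strictly small}. We call $R_\bullet$ \emph{free} if the strictly small sections of positive degree have no common zero on $X_\QQ$.

\begin{fact}[{\cite[Theorem~A]{Ikoma}}]
Assume that $X_\QQ$ is smooth, $R_1$ is base point free, $R_1$ generates $R_\bullet\otimes\QQ$, and $R_\bullet$ is free. Take finitely many smooth closed subvarieties $Y^j\subseteq X(\CC)$ and finitely many points $x_i\in X$. For each $m\gg1$, some nonzero $s\in R_m$ satisfies
\begin{enumerate}
\item[(1)] every $\div(s|_{Y^j})$ is smooth,
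\item[(2)] $s$ vanishes at no $x_i$, and
\item[(3)] $\|s\|<1$.
\end{enumerate}
\end{fact}

More is known for the complete series of an ample Hermitian line bundle. Charles \cite[\S1.2]{Charles} showed that the proportion of small sections with smooth generic fiber tends to $1$. For regular $X$, Wang \cite{Wang} computed the density of the sections whose divisor is regular over all primes $p\leq e^{\varepsilon m}$. Wang's estimate for a single fiber also makes the convergence in Charles's theorem exponential, with some exponent.

In this paper we remove all the hypotheses of the Fact, extend the density statement to every series, and determine the true exponent in the ample case. Set
\[
 U:=\{x\in X\mid\text{for every $m\gg1$, some $s\in S_m(1)$ has $s(x)\neq0$}\}.
\]
This set is open, and (2) and (3) can hold for all large $m$ only if the $x_i$ lie in $U$. We call a radius $r>0$ \emph{admissible} if
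\[
 \lim_{m\to\infty}\frac{\#S_m(r+e^{-\varepsilon m})}{\#S_m(r-e^{-\varepsilon m})}=1\qquad\text{for every }\varepsilon>0.
\]

\begin{theoremA}
Let $R_\bullet$ be any normed graded linear series with $U\neq\emptyset$. Take finitely many smooth subvarieties $Y^j\subseteq U(\CC)$ and finitely many points $x_i\in U$. For each $m\gg1$, some nonzero $s\in R_m$ satisfies \textup{(1)}, \textup{(2)} and \textup{(3)}. More precisely:
\begin{enumerate}
\item[(a)] The radii that are not admissible form a set of Hausdorff dimension zero. This set is empty if $R_\bullet$ is free.
\item[(b)] Let $r$ be admissible. The proportion of elements of $S_m(r)$ violating \textup{(1)} decays exponentially in $m$, and the proportion satisfying \textup{(2)} has a positive lower limit.
\end{enumerate}
\end{theoremA}

Under the hypotheses of the Fact we have $U=X$, by Lemma~\ref{lem:ZM}. In general, after passing to a suitable subring $\bigoplus_mR_{bm}$, the complement of $U$ is the stable base locus of the strictly small sections. Hence Theorem~A also contains \cite[Corollaries~B and C]{Ikoma}, the latter without normality.

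For $m\gg1$, the space $R_m$ defines a morphism $\phi_m:U_\QQ\to\PP(R_m\otimes\QQ)$, whose fibers do not depend on $m$ (see \S\ref{sec:proofs}). We fix a large $a$ and write $\phi:=\phi_a$. For $y\in U(\CC)$, put
\[
 v(y):=\liminf_{m\to\infty}\frac1m\log\#\{s(y)\mid s\in S_m(1)\}.
\]
A \emph{singular zero} of a section on a smooth variety is a zero at which its differential also vanishes. Let $\Sing_m(Y)$ be the set of $s\in R_m$ such that $s|_Y$ has a singular zero.

\begin{theoremB}
Let $R_\bullet$ be any normed graded linear series, and let $r$ be admissible.
\begin{enumerate}
\item[(a)] For every $c>0$ there is a finite set $\Sigma$ of algebraic points of $\PP(R_a\otimes\QQ)$ such that, for every smooth subvariety $Y\subseteq U(\CC)$ and all $m\gg1$,
\[
 \mu_{m,r}\{s\mid\text{$s|_Y$ has a singular zero outside $\phi^{-1}(\Sigma)$}\}\leq e^{-cm}.
\]
\item[(b)] Let $\gamma(Y):=\liminf_m-\frac1m\log\mu_{m,r}(\Sing_m(Y))$. Then $\gamma(Y)\geq\inf_yv(y)>0$. If $\phi|_Y$ has finite fibers, then
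\[
 \gamma(Y)\geq\inf_y\,\bigl(1+\rk d_y(\phi|_Y)\bigr)\,v(y).
\]
Both infima are over the points $y\in Y$ with $\phi(y)$ algebraic.
\end{enumerate}
\end{theoremB}

A continuous Hermitian line bundle $\overline A$ is \emph{ample} if $A$ is ample, the metric is semipositive, and $\Hz(X,mA)$ is generated by strictly small sections for $m\gg1$. For a closed point $y\in X_\QQ$, let $\adeg(y)=[\QQ(y):\QQ]\,h_{\overline A}(y)$ be the arithmetic degree of $\overline A$ on the closure of $y$.

\begin{corollaryC}
Let $X$ be generically smooth, let $\overline A$ be ample, and let $R_m=\Hz(X,mA)$ with the supremum norm. For every smooth subvariety $Y\subseteq X_\QQ$,
\[
 \lim_{m\to\infty}-\frac1m\log\mu_{m,1}(\Sing_m(Y))=(\dim Y+1)\min_{y\in Y\ \mathrm{closed}}\adeg(y).
\]
Among the strictly small sections in $\Sing_m(Y)$, the proportion of those whose singular zeros all attain this minimum tends to $1$.
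\end{corollaryC}

One might expect that the radius $1$ is always allowed in Theorem~A(b), at least for the complete series of a big Hermitian line bundle. This is false.

\begin{theoremD}
For $n\geq11$ there is a continuous Hermitian metric on $\mathcal O(1)$ over $\PP^n_\ZZ$ such that the complete series, with the supremum norms, has the following properties. The coordinates $x_1,\dots,x_n$ are strictly small, so that $y=(0:1:0:\dots:0)$ lies in $U$, and yet
\[
 \limsup_{m\to\infty}\mu_{m,1}\{s\mid\text{$y$ is a singular zero of $s$}\}=1.
\]
\end{theoremD}

Our smoothness statements concern the generic fiber. We do not prove that $\div(s)$ can be made regular at all closed points, which is the problem studied in \cite[\S5]{Poonen} and \cite{Wang}.

As in \cite{Ikoma}, we play polynomial degree bounds against exponentially small sections, and as in \cite{Poonen} we add a random perturbation to a given section. For polynomials in one variable with bounded coefficients, the concentration of double roots at a few points of small height was found in \cite{PSZ,FS}. See \cite{OS} for the smoothness of forms with coefficients $\pm1$.

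\subsection*{Notation and conventions}
A projective arithmetic variety is an integral scheme, projective and flat over $\ZZ$. Subvarieties are algebraic and locally closed, the empty divisor counts as smooth, and metrics are invariant under complex conjugation. The \emph{height} of an integer polynomial is the largest absolute value of a coefficient.

For a closed set $Z\subseteq\Aff^M$ over an algebraically closed field, $\deg Z$ is the sum of the degrees of its irreducible components. We have $\deg(Z\cap Z')\leq\deg Z\deg Z'$, and the closure of a linear image of $Z$ has degree at most $\deg Z$ \cite{Heintz}. Slicing by coordinate hyperplanes gives, for every finite nonempty subset $S$ of the field,
\begin{equation}\label{eq:grid}
 \#(Z\cap S^M)\leq\deg Z\cdot(\#S)^{\dim Z}.
\end{equation}

\section{Bertini's theorem with height estimate}

Fix $N\geq1$ and $\eta>0$, and put $H:=\lfloor e^{\eta m}\rfloor$. In this section $g\in\ZZ[T_1,\dots,T_N]$ is a random polynomial of degree at most $\eta m$, whose coefficients are independent and uniform in $\{0,\dots,H-1\}$.

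\begin{theorem}\label{thm:affine}
For every $c>0$ there is a finite set $\Sigma\subseteq\overline\QQ{}^N$, depending only on $N,\eta,c$, with the following property. Let $Y$ be a smooth closed subvariety of a complex affine space, let $z:Y\to\Aff^N$ be a morphism, and let $C>0$. For all $m\gg1$, and for every function $f$ on $Y$ that is constant on the fibers of $z$ and is given by a complex polynomial of degree at most $Cm$,
\[
 \Prob\bigl(\text{$f+g(z)$ has a singular zero $y$ with $z(y)\notin\Sigma$}\bigr)\leq e^{-cm}.
\]
\end{theorem}

We keep this notation throughout the section. Implied constants are independent of $m$ and $f$. Conditioning on some coefficients of $g$ and absorbing the corresponding terms in $f$ changes only $C$.

\begin{lemma}\label{lem:divisor}
Let $G\in\ZZ[T]$ be primitive of degree at most $k$. If $G$ divides a nonzero integer polynomial of height at most $L$, of any degree, then $G$ has height at most $(3L)^{k+1}$. In particular there are $O_k(L^{(k+1)^2})$ such $G$.
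\end{lemma}

\begin{proof}
The leading coefficient of $G$ is at most $L$ in absolute value by Gauss's lemma, and its roots are at most $L+1$ in absolute value by Cauchy's bound.
\end{proof}

The next lemma bounds the heights of the singular zeros, although nothing is assumed about the coefficients of $f$. The dichotomy in its proof is modeled on \cite[Theorem~4]{HB}.

\begin{lemma}\label{lem:height}
Fix $k\geq1$. Outside an event of probability at most $m^{O(1)}H^{-k}$, every singular zero $y$ of $f+g(z)$ has the following property.
\begin{enumerate}
\item[$(*)$] Each $z_i(y)$ is a root of a nonzero integer polynomial of degree at most $k$ and height at most $\exp(m^{O(1)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
After conditioning, we may assume that $g$ is uniform in the box $\mathcal B=\{0,\dots,H-1\}^M$ in the space $\Aff^M$ of polynomials of degree at most $k$. The set
\[
 I:=\{(y,g)\in Y\times\Aff^M\mid\text{$y$ is a singular zero of $f+g(z)$}\}
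\]
is defined by boundedly many equations of degree $O(m)$, so $\deg I\leq m^{O(1)}$. Let $J\subseteq I$ be closed and irreducible of degree $m^{O(1)}$. We show by induction on $\dim J$ that $(*)$ holds for all $(y,g)\in J$ with $g\in\mathcal B$, apart from $m^{O(1)}H^{M-k}$ values of $g$. The induction has bounded length, so this proves the lemma.

Let $V$ be the closure of the image of $J$ in $\Aff^M$, and let $\kappa$ be its codimension. If $\kappa\geq k$, and in particular if $\dim J=0$, we conclude by \eqref{eq:grid}. Suppose $\kappa<k$. It suffices to find a polynomial $\Delta$ on $\Aff^M$ of degree $m^{O(1)}$, not identically zero on $V$, such that $(*)$ holds whenever $(y,g)\in J$, $g\in\mathcal B$ and $\Delta(g)\neq0$. Indeed, the induction hypothesis applies to the $m^{O(1)}$ components of $J\cap\{\Delta=0\}$.

Let $\mathcal P$ be the space of polynomials of degree at most $\deg V$ that vanish on $V\cap\mathcal B$. If some member of $\mathcal P$ is not identically zero on $V$, we take it as $\Delta$. Assume therefore that all members vanish on $V$.

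The space $\mathcal P$ is defined by linear equations in $m^{O(1)}$ unknowns with integer coefficients at most $H^{\deg V}$. By Cramer's rule it has a basis of integer polynomials of height $\exp(m^{O(1)})$. Its Jacobian matrix has generic rank $\kappa$ on $V$. To see this, choose a transcendence basis of $\CC(V)$ among the coordinates; the irreducible equations of the other $\kappa$ coordinates over it have degree at most $\deg V$ and independent differentials. Choose basis elements $P_1,\dots,P_\kappa$ and a $\kappa\times\kappa$ minor $\Delta$ of their Jacobian matrix that is not identically zero on $V$. The spaces $K_g:=\bigcap_l\ker d_gP_l$ form a vector bundle on $V\setminus\{\Delta=0\}$, which is generically the tangent bundle.

Differentiate the identity $f(y)+g(z(y))=0$ along a tangent vector $(\dot y,\dot g)$ of $J$. The terms in $\dot y$ cancel because $y$ is a singular zero, and we get $\dot g(z(y))=0$. By generic smoothness of $J\to V$, all elements of $K_g$ vanish at $z(y)$ for general $(y,g)\in J$. By continuity this holds on all of $J\setminus\{\Delta=0\}$.

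For $g\in\mathcal B$, the space $K_g$ is defined by $\kappa<k$ linear equations with integer coefficients of size $\exp(m^{O(1)})$. Hence, for each $i$, it contains a nonzero integer polynomial in $T_i$ alone of height $\exp(m^{O(1)})$. This gives $(*)$.
\end{proof}

For each prime $p$ we identify $\CC$ with $\overline\QQ_p$. Fix $D\geq1$. We call $\zeta\in\CC^N$ \emph{$p$-ordinary} if it is $p$-integral, its reduction $\bar\zeta$ has degree at most $D$ over $\FF_p$, and some coordinate $\bar\zeta_i$ is a common root of two nonzero polynomials $G,G'\in\ZZ[T]$ that are coprime over $\QQ$ and have degree at most $D$ and height at most $H^{1/3}$.

\begin{lemma}\label{lem:modp}
The probability that $f+g(z)$ has a singular zero $y$ with $z(y)$ $p$-ordinary is at most $m^{O(1)}/p$, uniformly in $p$.
\end{lemma}

\begin{proof}
Let $\Gamma\subseteq\Aff^N\times\Aff^1\times\Aff^N$, with coordinates $(T,u,\xi)$, be the closure of
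\[
 \Bigl\{(z(y),-f(y),\xi)\Bigm| y\in Y,\ d_yf+\sum_i\xi_i\,d_yz_i=0\Bigr\}.
\]
Then $\deg\Gamma\leq m^{O(1)}$. By generic smoothness, the contact form $du-\sum_i\xi_i\,dT_i$ vanishes on a dense open subset of each component of $\Gamma$. An integral submanifold of a contact form in dimension $2N+1$ has dimension at most $N$, so $\dim\Gamma\leq N$.

Taking flat closures over a finite extension of $\ZZ_p$, we see that the $p$-integral points of $\Gamma$ reduce into a closed set $\overline\Gamma$ over $\overline\FF_p$ of dimension at most $N$ and degree at most $\deg\Gamma$. If $y$ is a singular zero and $\zeta=z(y)$ is $p$-ordinary, then
\[
 (\bar\zeta,g(\bar\zeta),\nabla g(\bar\zeta))\in\overline\Gamma\cap\FF_q^{2N+1},\qquad\text{where }\FF_q:=\FF_p(\bar\zeta).
\]
By \eqref{eq:grid} this set has at most $m^{O(1)}q^N$ elements. There are at most $D$ values of $q$. It therefore suffices to show that, for a fixed such $\bar\zeta$, the vector $(g(\bar\zeta),\nabla g(\bar\zeta))$ takes each value with probability $O(q^{-N-1})$.

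Let $\Lambda$ be the lattice of integer polynomials of degree less than $4D$ in each variable, and condition on the other coefficients of $g$. Over $\overline\FF_p$, polynomials of degree at most $2D-1$ realize arbitrary values and gradients at the conjugates of $\bar\zeta$. Hence the map $\Lambda\to\FF_q^{N+1}$ given by value and gradient is surjective.

Its kernel $\Lambda'$ contains all monomial multiples of $G(T_i)^2$ and $G'(T_i)^2$ that lie in $\Lambda$. These have height $O(H)$, and they span $\Lambda\otimes\QQ$ because $G$ and $G'$ are coprime. So $\Lambda'$ has a fundamental domain of volume $q^{N+1}$ and diameter $O(H)$. Comparing volumes, each coset of $\Lambda'$ has $O(H^{\rk\Lambda}q^{-N-1})$ points in the box of side $H$.
\end{proof}

Step~2 below averages over primes and discards the residues that satisfy an exceptionally small equation. This idea comes from work on random polynomials \cite{Konyagin,BV}.

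\begin{proof}[Proof of Theorem~\ref{thm:affine}]
We may assume $c\geq\eta$. Choose integers $k$ and $L_0$ with $k\eta>c+1$ and $\eta\log(L_0/2)>c+1$. For $\alpha\in\overline\QQ$, let $\lambda(\alpha)$ be the least height of a nonzero integer polynomial, of any degree, that vanishes at $\alpha$. Let $\mathcal A$ be the set of $\zeta\in\overline\QQ{}^N$ whose coordinates have degree at most $k$, and put $\lambda(\zeta):=\max_i\lambda(\zeta_i)$. By Lemma~\ref{lem:divisor}, only $O(L^{N(k+1)^2})$ points of $\mathcal A$ have $\lambda\leq L$. We set
\[
 \Sigma:=\{\zeta\in\mathcal A\mid\lambda(\zeta)<L_0\}.
\]
By Lemma~\ref{lem:height}, we need only consider singular zeros $y$ satisfying $(*)$. For these, $\zeta:=z(y)$ lies in $\mathcal A$.

\emph{Step 1: $L_0\leq\lambda(\zeta)\leq H$.}
Fix $\zeta$, and choose $i$ with $\lambda(\zeta_i)=\lambda(\zeta)=:L$. Since $f$ is constant on $z^{-1}(\zeta)$, a zero in this fiber prescribes the value $g(\zeta)$. Condition on all coefficients of $g$ except those of $1,T_i,\dots,T_i^{\lfloor\eta m\rfloor}$. Divide $\{0,\dots,H-1\}$ into at most $2H/L$ blocks of at most $L$ consecutive integers. By the definition of $\lambda$, the map $g\mapsto g(\zeta)$ is injective on each product of blocks. So the prescribed value has probability at most $(2/L)^{\eta m}$. For $m\gg1$, the total contribution of this range is at most
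\[
 \sum_{L\geq L_0}O(L^{N(k+1)^2})(2/L)^{\eta m}=O\bigl((2/L_0)^{\eta m}\bigr)=O(e^{-(c+1)m}).
\]

\emph{Step 2: some coordinate $\alpha$ of $\zeta$ has $\lambda(\alpha)>H$.}
Put $P:=e^{(c+1)m}$ and $K:=\lfloor H^{1/4}\rfloor$. Choose a constant integer $D_0$ with $K^{D_0}>(2P)^{k^N}$ for $m\gg1$. Choose $\sigma>0$ with $\sigma(D_0+1)^2<\min\{\eta/4,1/2\}$, and put $L:=\lfloor e^{\sigma m}\rfloor$. Finally choose a constant integer $D\geq\max\{D_0,k^N\}$ with $L^D>(2P)^{k^N}$ for $m\gg1$. We claim that $\zeta$ is $p$-ordinary for at least half of the primes $p\in[P,2P]$.

By $(*)$, the point $\zeta$ is $p$-integral for all but $m^{O(1)}$ primes. Its reduction then has degree at most $k^N$. The pigeonhole principle gives nonzero $G_0,G'\in\ZZ[T]$ vanishing at $\bar\alpha$, where $G_0$ has degree $<D_0$ and height $<K$, and $G'$ has degree $<D$ and height $<L$. As $K<p$, some primitive irreducible factor $G$ of $G_0$ vanishes at $\bar\alpha$. By the multiplicativity of the Mahler measure, its height is $O(K)$, hence at most $H^{1/3}$. If $G\nmid G'$, then $\zeta$ is $p$-ordinary.

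If $G\mid G'$, then Lemma~\ref{lem:divisor} places $G$ in a list of $O(e^{m/2})$ polynomials that does not depend on $p$. We have $G(\alpha)\neq0$, because $\lambda(\alpha)>H$. The resultant of $G$ and the primitive minimal polynomial of $\alpha$ is thus a nonzero integer divisible by $p$. Its size is $\exp(m^{O(1)})$ by $(*)$ and Lemma~\ref{lem:divisor}. So this case occurs for at most $m^{O(1)}e^{m/2}$ primes. Since $[P,2P]$ contains at least a constant times $P/\log P$ primes, the claim follows.

Averaging Lemma~\ref{lem:modp} over these primes, we find that the present range contributes at most $m^{O(1)}/P$. The sum of all contributions is at most $m^{O(1)}e^{-(c+1)m}$, which is less than $e^{-cm}$ for $m\gg1$.
\end{proof}

\section{Proofs}\label{sec:proofs}

We begin with four lemmas on counting small sections. The first is standard geometry of numbers, and the second is a form of the results of Zhang \cite{Zhang} and Moriwaki \cite{Mor11} on small bases. Note that $\rk R_m\leq m^{O(1)}$.

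\begin{lemma}\label{lem:lattice}
Let $\Lambda$ be a normed lattice, and let $S(r)$ be its set of elements of norm less than $r$.
\begin{enumerate}
\item[(1)] If $l\geq2r/r'$ is an integer, then $\#S(r)\leq l^{\rk\Lambda}\,\#S(r')$.
\item[(2)] Let $W\subseteq\Lambda$ be a subgroup generated by elements of norm less than $\delta/\rk\Lambda$. For $s\in\Lambda$ and $r'>\delta$,
\[
 \#\bigl(S(r)\cap(s+W)\bigr)\leq\Bigl(\frac{r+\delta}{r'-\delta}\Bigr)^{\rk W}\#\bigl(S(r')\cap W\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Two elements of $S(r)$ that are congruent modulo $l$ differ by an element of $lS(r')$.

(2): Let $B(t)$ be the real open ball of radius $t$, and normalize the volume on $W_\RR$ so that $W$ has covolume $1$. There is a fundamental domain for $W$ inside $B(\delta)$. Hence the left side is at most $\vol(B(r+\delta)\cap(s+W_\RR))$. By the Brunn--Minkowski inequality, this is at most $\vol(B(r+\delta)\cap W_\RR)$. Likewise $\#(S(r')\cap W)\geq\vol(B(r'-\delta)\cap W_\RR)$.
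\end{proof}

\begin{lemma}\label{lem:ZM}
If $R_\bullet$ is free, there is $\varepsilon>0$ such that, for every homogeneous ideal $I_\bullet\subseteq R_\bullet$ and all $m\gg1$, the group $I_m$ is generated by elements of norm less than $e^{-\varepsilon m}$.
\end{lemma}

\begin{proof}
Choose $b\geq1$ such that $S_b(1)$ has no common zero on $X_\QQ$. By Serre's finiteness theorem, $\bigoplus_m\Hz(X_\QQ,mA)$ is a finite module over $\QQ[S_b(1)]$. So is its submodule $I_\bullet\otimes\QQ$. Hence $I_m\otimes\QQ$ has a basis of elements of $I_m$ of norm $O(\theta^m)$, where $\theta<1$ depends only on $S_b(1)$. The group $I_m$ is generated by its points in the closed parallelepiped spanned by this basis.
\end{proof}

\begin{lemma}\label{lem:radii}
Assertion \textup{(a)} of Theorem~A holds.
\end{lemma}

\begin{proof}
The free case follows from Lemmas~\ref{lem:ZM} and \ref{lem:lattice}(2) with $W=R_m$. In general, fix rational numbers $0<r_1<r_2$ and $\varepsilon>0$, and put $\delta:=e^{-\varepsilon m}$. By Lemma~\ref{lem:lattice}(1), the monotone function $F_m(r):=\log\#S_m(r)$ increases by at most $m^{O(1)}$ on $[r_1/2,2r_2]$. So, for $m\gg1$, the set
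\[
 Z_m:=\{r\in[r_1,r_2]\mid F_m(r+\delta)-F_m(r-\delta)>1/m\}
\]
contains at most $m^{O(1)}$ points at mutual distance at least $2\delta$. It is therefore covered by $m^{O(1)}$ intervals of length $4\delta$. As $\sum_mm^{O(1)}e^{-t\varepsilon m}$ converges for all $t>0$, the set $\limsup_mZ_m$ has Hausdorff dimension zero. Every radius that is not admissible lies in one of these countably many sets.
\end{proof}

\begin{lemma}\label{lem:average}
Let $r$ be admissible, let $\varepsilon>0$, and let $\sigma_m$ be a random element of $S_m(e^{-\varepsilon m})$, with any distribution. For all subsets $E_m\subseteq R_m$,
\[
 \mu_{m,r}(E_m)\leq(1+o(1))\sup_{s\in R_m}\Prob(s+\sigma_m\in E_m).
\]
\end{lemma}

\begin{proof}
We have $\#(E_m\cap S_m(r))=\sum_{s\in R_m}\Prob(s+\sigma_m\in E_m\cap S_m(r))$, and only the sections $s\in S_m(r+e^{-\varepsilon m})$ contribute.
\end{proof}

We next set up charts on $U$. It is the union of the open sets $V=\{tt'\neq0\}$ with $t\in S_b(1)$, $t'\in S_{b+1}(1)$ and $b\geq1$, and we fix a finite cover of this kind. For each such $V$ and all $m\gg1$, some monomial $w_m$ in $t,t'$ has degree $m$. It has no zero on $V$, and
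\begin{equation}\label{eq:w}
 \|w_m\|<e^{-\theta m}
\end{equation}
for a constant $\theta>0$. The integer multiples of $w_m$ show that $v\geq\theta$ on $U(\CC)$.

Let $\Delta_m\subseteq U(\CC)^2$ be the Zariski closed set of pairs with the same image under $\phi_m$. For large $m$ and $m'$ we have $\Delta_{m+m'}\subseteq\Delta_m$, as one sees by multiplying with an element of $R_{m'}$ that vanishes at neither point. By noetherianity, $\Delta_m$ is independent of $m$ for $m\gg1$, as stated in the introduction. We take $a$ in this range, and so large that $w_a$ exists on every chart.

\begin{proof}[Proof of Theorem~B]
(a): It suffices to work on one chart $V$. Let $s_1,\dots,s_N$ be a basis of $R_a$, and put $z_i:=s_i/w_a$. Then $z$ expresses $\phi$ in affine coordinates on $V_\QQ$. For small $\eta>0$, put $d:=\lfloor\eta m\rfloor$ and $\omega_m:=w_{m-ad}w_a^d$. With $g$ as in \S1, the section $\sigma_m:=\omega_mg(z)$ lies in $R_m$, and
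\[
 \|\sigma_m\|\leq e^{-\theta(m-ad)}(d+1)^NHC_0^d
\]
for a constant $C_0$. We fix $\eta$ so small that this is less than $e^{-\eta m}$ for $m\gg1$.

For $s\in R_m$, the function $f:=s/\omega_m$ is constant on the fibers of $z$. To bound its degree, choose a very ample $L$ on $X_\CC$ with $L-A$ globally generated. Cover $Y\cap V(\CC)$ by finitely many affine open subsets, on each of which some $\ell\in\Hz(L)$ and some $\ell'\in\Hz(L-A)$ have no zero. For $m\gg1$, the section $s\ell'^m$ is a form of degree $m$ in $\Hz(L)$. With $u:=t'/t$, we have
\[
 f=\frac{s\ell'^m}{\ell^m}\Bigl(\frac{\ell}{u\ell'}\Bigr)^m\Bigl(\frac{u^b}{t}\Bigr)^l\qquad\text{for some }0\leq l\leq m.
\]
So, on each affine piece, $f$ is a polynomial of degree $O(m)$, uniformly in $s$. Since $(s+\sigma_m)/\omega_m=f+g(z)$, Theorem~\ref{thm:affine} with $c+1$ in place of $c$ and Lemma~\ref{lem:average} give (a).

(b): Let $y\in Y\cap V(\CC)$ with $z(y)$ algebraic, and let $\rho:=\rk d_y(\phi|_Y)$. We claim that
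\begin{align}
 \limsup_m\tfrac1m\log\mu_{m,r}\{s\mid s(y)=0\}&\leq-v(y),\label{eq:loc0}\\
 \limsup_m\tfrac1m\log\mu_{m,r}\{s\mid\text{$y$ is a singular zero of $s|_Y$}\}&\leq-(1+\rho)v(y).\label{eq:loc1}
\end{align}
We may assume that $dz_1,\dots,dz_\rho$ are independent on $T_yY$. Let $G_j\in\ZZ[T]$ be the minimal polynomial of $z_j(y)$, and let $k\geq1$ bound their degrees. Put $t_0:=w_a^k$ and $t_j:=w_a^kG_j(z_j)$ for $1\leq j\leq\rho$. Then $t_0(y)\neq0$, while $t_1,\dots,t_\rho$ vanish at $y$ and have independent differentials on $T_yY$.

Fix $0<\varepsilon<1$ and put $m':=\lfloor(1-\varepsilon)m\rfloor$. Let $\mathcal T\subseteq S_{m'}(1)$ contain exactly one section for each value taken at $y$. Choose $q_0,\dots,q_\rho\in\mathcal T$ independently and uniformly, and put
\[
 \sigma_m:=w_{m-m'-ak}(q_0t_0+\dots+q_\rho t_\rho).
\]
This section is exponentially small by \eqref{eq:w}. Its value at $y$ determines $q_0$. Its first-order jet along $Y$ then determines $q_1,\dots,q_\rho$. By Lemma~\ref{lem:average}, the two proportions are at most $2(\#\mathcal T)^{-1}$ and $2(\#\mathcal T)^{-1-\rho}$ for $m\gg1$. Letting $\varepsilon\to0$ proves the claim.

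Now take $\Sigma$ from (a). A section that vanishes at one point of a fiber of $\phi$ vanishes on the whole fiber. So (a) and \eqref{eq:loc0} give $\gamma(Y)\geq\min\{c,\inf_yv(y)\}$. If $\phi|_Y$ has finite fibers, we apply \eqref{eq:loc1} to each point of $Y\cap\phi^{-1}(\Sigma)$ instead. Since $c$ is arbitrary, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Part (a) is Lemma~\ref{lem:radii}, and the first half of (b) follows from Theorem~B(b). For the second half, replace each $x_i$ by a closed point of $U$ in its closure. Let
\[
 \rho_m:R_m\to\bigoplus_i(mA)(x_i)
\]
be the evaluation map. Its target is a finite group whose order $M$ is independent of $m$.

For large $b$, the set $S_b(1)$ defines a morphism from $U$ to a projective space over $\ZZ$. As in \cite[\S2]{Ikoma}, Serre vanishing gives, for every $l\gg1$, an integer form of degree $l$ in the elements of $S_b(1)$ that vanishes at no $x_i$. We may reduce its coefficients modulo the product of the residue characteristics. For large $l$, the resulting section is strictly small. Using both $b$ and $b+1$, we obtain strictly small sections $t,t'$ of coprime degrees that vanish at no $x_i$. In particular, for $m\gg1$ the image of $\rho_m$ contains an element $\beta_m$ with no zero component.

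Multiplication by $t$ injects the image of $\rho_m$ into that of $\rho_{m+\deg t}$. The orders are bounded, so this map is bijective for $m\gg1$. Hence every element of the image of $\rho_m$ has the form $\rho_m(t^ls')$ with $s'$ in a fixed finite set. It therefore comes from $S_m(e^{-\varepsilon m})$, for a constant $\varepsilon>0$ and $m\gg1$. Some fiber of $\rho_m$ contains at least $\#S_m(r-e^{-\varepsilon m})/M$ elements of $S_m(r-e^{-\varepsilon m})$. One translation moves them into $S_m(r)\cap\rho_m^{-1}(\beta_m)$. Thus the lower limit in (b) is at least $1/M$.

For the existence statement, take an admissible $r\leq1$, and add a point of $U$ to the $x_i$ to ensure $s\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary~C]
Here $U=X$, the series is free, and $\phi$ is an embedding. Let $y\in Y$ be a closed point with residue field $F$, and let $\pi:\Spec O_F\to X$ be the induced morphism. By \eqref{eq:w} we have $\adeg(y)\geq\theta[F:\QQ]$, so the minimum exists by Northcott's theorem. We use the standard fact that a Hermitian line bundle on $\Spec O_F$ of degree $d\geq0$ has $e^{d+O_F(1)}$ strictly small sections.

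We first show that $v\geq\adeg(y)$ at the complex points over $y$. By \cite[Theorem~0.2]{Mor15}, a semiample line bundle with a continuous semipositive metric has the following property: for every $\varepsilon>0$ and every complex point $x$, some power, say the $b$-th, has a nonzero section $l$ with $\|l\|_{\sup}\leq e^{\varepsilon b}|l|(x)$. Multiply the powers of such sections by finitely many fixed sections that separate the conjugates of $y$, and take real parts. It follows that, for $m\gg1$, each $\beta\in\Hz(O_F,m\pi^*A)$ has a lift to $R_m\otimes\RR$ of norm $O(e^{\varepsilon m})\|\beta\|$.

If $\beta$ is divisible by a fixed positive integer in the conductor of the closure of $y$, it also has a lift to $R_m$, by ampleness. Lemma~\ref{lem:ZM}, applied to the ideal of $y$, lets us choose this integral lift within $o(1)$ of the real one. So every such $\beta$ with $\|\beta\|<e^{-2\varepsilon m}$ is the value of a strictly small section. Hence $v\geq\adeg(y)-2\varepsilon[F:\QQ]$ for all small $\varepsilon$. Theorem~B(b) now gives $\gamma(Y)\geq(n+1)\min_y\adeg(y)$, where $n:=\dim Y$.

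For the converse, let $W_m$ be the group of $s\in R_m$ for which $y$ is a singular zero of $s|_Y$. These groups form an ideal. By Lemmas~\ref{lem:ZM} and \ref{lem:lattice}(2), we have $\mu_{m,1}(W_m)\geq(1-o(1))/J_m$, where $J_m$ is the number of cosets of $W_m$ that meet $S_m(1)$.

The elements of $S_m(1)$ take at most $e^{m\adeg(y)+O(1)}$ values at $y$. Let $s$ be the difference of two elements with the same value. Choose a basis of $T_yY$ contained in $\operatorname{Hom}(\pi^*\Omega_{X/\ZZ},O_F)$. The $n$ derivatives of $s$ in these directions lie in $\Hz(O_F,m\pi^*A)$ and determine $s$ modulo $W_m$. Their norms are at most $e^{o(m)}$, by Cauchy's inequality and the continuity of the metric. Therefore
\[
 J_m\leq e^{(n+1)m\adeg(y)+o(m)},
\]
which proves the formula. The last assertion follows from Theorem~B(a) with $c$ larger than the limit, and from \eqref{eq:loc1} at the points of $Y\cap\phi^{-1}(\Sigma)$ that do not attain the minimum.
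\end{proof}

\section{An exceptional radius}

In this section we prove Theorem~D. We describe a metric on $\mathcal O(1)$ by a positive continuous function $\Phi$ on $\CC^{n+1}\setminus\{0\}$ with $\Phi(\lambda x)=|\lambda|\Phi(x)$, so that $|s|_\Phi=|s|/\Phi^m$ for a form $s$ of degree $m$. Put $o:=(1:0:\dots:0)$ and
\[
 \Phi_0:=|x_0|+4\max_{i\geq1}|x_i|,\qquad\tau:=\max_{i\geq1}|x_i|/\Phi_0\in[0,1/4].
\]
We call $\Phi$ \emph{good} if $\Phi_0/2<\Phi\leq\Phi_0$, if $\Phi=\Phi_0$ near $o$, and if there is a form $h\in x_0\ZZ[x_0,x_1]$ with $h(1,0)=1$ and $|h|_\Phi\leq e^{-\tau}$ everywhere. The metric $\Phi_0$ is good, with $h=x_0$.

\begin{lemma}\label{lem:step}
Let $\Phi$ be good and let $\varepsilon>0$. There are arbitrarily large $m$ for which some good $\Phi'$ with $(1-\varepsilon)\Phi\leq\Phi'\leq\Phi$ has the following property: a proportion at least $1-\varepsilon$ of the forms of degree $m$ that are strictly small for $\Phi'$ are singular at $y=(0:1:0:\dots:0)$.
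\end{lemma}

\begin{proof}
Let $j$ be large, and put $m:=j^3$ and $Q:=m^{4j}$. Norms and the sets $S_m(r)$ refer to $\Phi$, and $S:=S_m(1)$. We shall cut out a subset $S'\subseteq S$ by inequalities at finitely many points, and then build these inequalities into the metric.

\emph{Step 1: a small basis.}
Let $b:=\deg h$ and $E_l:=h^{\lfloor l/b\rfloor}x_0^{l-b\lfloor l/b\rfloor}$. Write $x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$. The forms $x^\alpha E_{m-|\alpha|}$ with $|\alpha|\leq m$ are a $\ZZ$-basis of the forms of degree $m$, because $h$ is monic in $x_0$. We have $|x_i|_\Phi\leq2\tau$ for $i\geq1$, and $2\tau e^{\tau/b}\leq3\tau<1$. So, for $|\alpha|\geq j$,
\begin{equation}\label{eq:basis}
 \|x^\alpha E_{m-|\alpha|}\|\leq C_1\max_\tau\,(3\tau)^je^{-\tau m/b}\leq(C_2/j^2)^j,
\end{equation}
with $C_1,C_2$ independent of $j$.

For $2\leq i\leq n$, let $\Pi_i$ be the coordinate plane with coordinates $x_0,x_1,x_i$, and put $\Pi:=\bigcup_i\Pi_i$. Let $W$ be the group of forms of degree $m$ that vanish to order greater than $j$ at $o$, and let $W'\subseteq W$ consist of those that vanish on $\Pi$. The group $W'$ is spanned by part of the basis in \eqref{eq:basis}. The coefficients of an element of $S$ are at most $5^m$, and only $O(m^2)$ monomials are nonzero on $\Pi$. So $S\cap W$ meets at most $e^{O(m^3)}$ cosets of $W'$. Lemma~\ref{lem:lattice}(2) with $\delta=2^{-j}$ gives
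\begin{equation}\label{eq:few}
 \#(S\cap W)\leq e^{O(j^9)}\,\#\bigl(S_m(1-2^{-j})\cap W'\bigr).
\end{equation}

\emph{Step 2: the inequalities.}
Write $s(z):=s(1,z)$, and let $s_l$ be its homogeneous part of degree $l$. For $s\in S$ we have $|s(z)|<e^4$ when $\max|z_i|\leq1/m$, hence $|s_l(u)|\leq e^4(m\max|u_i|)^l$. If $s$ has order at least $j$ at $o$, summing over $l>j$ gives
\begin{equation}\label{eq:lead}
 |Q^js(u/Q)-s_j(u)|<1/4\qquad\text{for }\max|u_i|\leq2j.
\end{equation}
Put $E:=E_{m-j}$. Then $E(u/Q)\to1$ as $j\to\infty$, uniformly for $|u_1|\leq1$. For $\beta\in\ZZ_{\geq0}^{n-1}$, put $d_\beta:=2^{|\beta|}\beta!$ if $\beta\neq0$, and $d_0:=2$. For an integer $\nu>m$ and a real $\kappa>0$, both chosen below, let $S'$ be the set of $s\in S$ such that
\begin{enumerate}
\item[(i)] $Q^j|s(u/Q)|<Q^{1/2}$ whenever $u_1^\nu=\dots=u_n^\nu=1$;
\item[(ii)] $Q^j|s(u/Q)|<d_\beta-\frac12$ whenever $u=(1,2\beta)$ with $|\beta|\leq j$;
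\item[(iii)] $Q^j|s(u/Q)|<(1+\kappa)|E(u/Q)|$ whenever $(1:u)\in\Pi_i$ and $u_1^\nu=u_i^\nu=1$.
\end{enumerate}

Condition (i) holds if and only if $s$ has order at least $j$ at $o$. Indeed, averaging over the roots of unity bounds the coefficient of $z^\alpha$ by $Q^{|\alpha|+1/2-j}$. The converse follows from \eqref{eq:lead}, as $e^4m^j+1<Q^{1/2}$.

Assume (i), and put $P(t):=s_j(1,t)$. By \eqref{eq:lead}, condition (ii) says that $|P(2\beta)|<d_\beta$ for all $|\beta|\leq j$. Expand $P$ in the Newton basis:
\[
 P=\sum_{|\gamma|\leq j}c_\gamma\prod_i\prod_{0\leq l<\gamma_i}(t_i-2l),\qquad
 P(2\beta)=c_0+\sum_{0\neq\gamma\leq\beta}\binom\beta\gamma d_\gamma c_\gamma,
\]
with $c_\gamma\in\ZZ$. Condition (ii) forces $c_0\in\{0,\pm1\}$. If $c_0=0$, it forces all $c_\gamma=0$ by induction, so that $s\in W$.

Suppose that $c_0=\pm1$ and that $s\neq c_0x_1^jE$ on some $\Pi_i$. The Taylor series of $s/E$ on $\Pi_i$ then contains $c_0z_1^j$ and another nonzero term. By Parseval's identity and the density of roots of unity, $Q^j|s/E|(u/Q)>1$ at some point of $\Pi_i$ where $u_1$ and $u_i$ are roots of unity. As $S$ is finite, we can choose $\nu$ and $\kappa$ so that (iii) excludes all such $s$.

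Thus each $s\in S'\setminus W$ equals $\pm x_1^jE$ on $\Pi$. Since $x_0^2$ divides $E$ and the planes $\Pi_i$ span the tangent space at $y$, every element of $S'\setminus W$ is singular at $y$.

\emph{Step 3: most elements of $S'$ lie outside $W$.}
Take $c_0=1$, and take $c_\gamma=0$ whenever $\gamma$ has exactly one nonzero entry. Then $P=1$ on the coordinate axes, and every $P(2\beta)$ is odd. Choose the remaining $c_\beta$ in order of increasing $|\beta|$. Since $d_\beta$ is even, exactly two choices give $|P(2\beta)|<d_\beta$ at each stage. We obtain $2^J$ forms $s_j$ in $x_1,\dots,x_n$, all equal to $x_1^j$ on $\Pi$, where
\[
 J=\binom{j+n-1}{n-1}-1-(n-1)j.
\]
Binomial inversion gives $|c_\gamma|\leq2^j$. So the absolute values of the coefficients of $s_j$ have sum at most $(j+1)^{n-1}(4j)^j$, and \eqref{eq:basis} gives $\|s_jE\|<2^{-j}$ for large $j$.

Consequently the forms $s_jE+w$, with $w\in S_m(1-2^{-j})\cap W'$, lie in $S$. They are distinct, lie outside $W$, and satisfy (i)--(iii). By \eqref{eq:few},
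\[
 \#(S'\cap W)/\#S'\leq2^{-J}e^{O(j^9)}.
\]
This tends to $0$, since $n\geq11$ makes $J$ grow at least like $j^{10}$.

\emph{Step 4: the metric.}
Conditions (i)--(iii) read $|s(z)|<B(z)$ for $z$ in a finite set $Z$ not containing $o$. Both $Z$ and $B$ are invariant under conjugation, and $B\geq Q^{-j}/2$. Put
\[
 \vartheta(z):=\min\{1,B(z)^{1/m}/\Phi(1,z)\}\qquad(z\in Z).
\]
Since $Q^{j/m}=m^{4/j}\to1$ and $\Phi(1,z)\leq1+8j/Q$, we have $\min_Z\vartheta\to1$.

Choose small disjoint balls around the points of $Z$. Let $\psi$ be a continuous function, invariant under conjugation and equal to $1$ outside the balls, such that $\psi(z)=\vartheta(z)$ and $\vartheta(z)\leq\psi\leq1$ on the ball around $z$. Put $\Phi':=\psi\Phi$. For large $j$ we have $\Phi'\geq(1-\varepsilon)\Phi$ and $\Phi'>\Phi_0/2$. Every form of degree $m$ that is strictly small for $\Phi'$ lies in $S'$. The converse holds once the balls are small enough, because $S'$ is finite and the inequalities are strict.

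It remains to find the form required for goodness. The form $\chi:=x_0^\nu-(Qx_1)^\nu$ vanishes on $Z$. Near $o$ we have $|\chi|_\Phi\leq1+(Q\tau)^\nu$, and away from $o$ the function $\tau$ is bounded below. So $|\chi|_\Phi\leq e^{l\tau}$ for some integer $l\geq1$, and $h':=h^{l+1}\chi$ satisfies $|h'|_\Phi\leq e^{-\tau}$. As $h'$ vanishes on $Z$, the same bound holds for $\Phi'$ after shrinking the balls. Hence $\Phi'$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~D]
Starting from $\Phi_0$, apply Lemma~\ref{lem:step} repeatedly, with $\varepsilon_k\leq2^{-k}$. This gives good metrics $\Phi_0\geq\Phi_1\geq\cdots$ and degrees $m_1<m_2<\cdots$. The metrics converge uniformly to a continuous metric $\Phi\geq\Phi_0/2$, for which $\|x_i\|\leq1/2$ when $i\geq1$.

Only finitely many forms of degree $m_k$ are strictly small for $\Phi_k$. We choose $\varepsilon_{k+1},\varepsilon_{k+2},\dots$ so small that they all remain strictly small for $\Phi$. No new ones appear, because $\Phi\leq\Phi_k$. Hence, for every $k$, a proportion at least $1-\varepsilon_k$ of the strictly small forms of degree $m_k$ for $\Phi$ are singular at $y$.
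\end{proof}

\end{document}
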